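\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Modified fKdV and fNLS with sharp weights]{Modified scattering with sharp
weights for the modified fractional Korteweg--de Vries and nonlinear
Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence, $t^{-1/2}$ decay and modified scattering for small
solutions of the modified fKdV and fNLS equations, for all $-1<\alpha<1$,
$\alpha\ne0$, when the data carry only a weight $\jp{x}^s$ with $s>1/2$. For fNLS
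the data lie in $H^{r,s}$ with $r>(1-\alpha)/2$, arbitrarily close to a scale
invariant space. For fKdV they lie in $H^N\cap H^{r,s}$ with $N>2-\alpha$ and
$r>(3-\alpha)/2$. The thresholds for $s$ and $r$ cannot be lowered. The theorems
of Saut and Wang require data in $H^{100}\cap H^{1,1}$.
\end{abstract}
\maketitle

\section{Introduction}

We study two weakly dispersive cubic equations on the line. The first is the
modified fractional Korteweg--de Vries (fKdV) equation for a real function $u$,
\begin{equation}\label{kdv}
\partial_tu-|D|^\alpha\partial_xu+\kappa u^2\partial_xu=0.
\end{equation}
The second is the cubic fractional Schr\"odinger (fNLS) equation for a complex
function $u$,
\begin{equation}\label{nls}
i\partial_tu-|D|^{\alpha+1}u+\kappa|u|^2u=0.
\end{equation}
Throughout, $\kappa=\pm1$, $\alpha\in(-1,1)\setminus\{0\}$ and $u(0)=u_0$. We set
$\beta=1+\alpha$, $\gamma=(1-\alpha)/2$ and
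\[
j=1,\ \ \omega(\xi)=\xi|\xi|^\alpha\ \text{ for \eqref{kdv}};\qquad
j=0,\ \ \omega(\xi)=-|\xi|^\beta\ \text{ for \eqref{nls}}.
\]
Both equations conserve the $L^2$ norm and are invariant under
\begin{equation}\label{scaling}
u(t,x)\mapsto\lambda^{(\beta-j)/2}u(\lambda^\beta t,\lambda x).
\end{equation}

Write $\|g\|_{H^{r,s}}=\|\jp{x}^s\jp{D}^rg\|_{L^2}$. Saut and Wang \cite{SW}
obtained global existence, decay and modified scattering for both equations when
$u_0$ is small in $H^{100}\cap H^{1,1}$ and
$(|\xi|^{(1-\alpha)/4}+|\xi|^{10})\widehat u_0$ is small in $L^\infty$. Our aim is
to find how much decay and regularity of $u_0$ this behavior really requires.

Let $U(t)=e^{it\omega(D)}$, and let $f(t)=U(-t)u(t)$ be the profile. The leading
stationary phase term of $U(t)\check g$ is
\[
\cW_tg(x)=\sum_{\xi\ne0:\ x+t\omega'(\xi)=0}
\frac{e^{i\vartheta(t,\xi)}g(\xi)}{|t\omega''(\xi)|^{1/2}},\qquad
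\vartheta=-\alpha t\omega(\xi)+\frac\pi4\operatorname{sgn}\omega''(\xi).
\]
Note that $|\omega''(\xi)|=|\alpha|\beta|\xi|^{-2\gamma}$. We also set
\[
q(\xi)=\frac{\kappa(-\xi)^j}{|\omega''(\xi)|},\qquad
\|g\|_Z=\|(|\xi|^a+|\xi|^b)g\|_{L^\infty}.
\]
The first result concerns the fKdV equation.

\begin{theorem}\label{th1}
Let $j=1$ and
\[
s>\frac12,\qquad r>\frac{3-\alpha}2,\qquad N=r+\frac{1-\alpha}2.
\]
Fix $0<a<\gamma$ and $1+\gamma<b<r$. There are $\bar\e,p>0$ such that, if
\[
\|u_0\|_{H^N}+\|u_0\|_{H^{r,s}}=\e\le\bar\e,
\]
then \eqref{kdv} has a unique global solution
$u\in C(\R;H^N)\cap L^2_{\rm loc}(\R;W^{j,\infty})$. For $t>0$,
\begin{equation}\label{bounds}
\jp{t}^{-C\e^2}\|u(t)\|_{H^N}+\|\widehat f(t)\|_Z
+t^{1/2}\|u(t)\|_{W^{j,\infty}}\lesssim\e.
\end{equation}
There is a function $W$ with $\|W\|_Z\lesssim\e$ such that, for $t\ge1$,
\begin{equation}\label{scat}
\big\|\widehat f(t)-e^{iq|W|^2\log t}W\big\|_Z
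+t^{1/2}\big\|u(t)-\cW_t\big(e^{iq|W|^2\log t}W\big)\big\|_{L^\infty}
\lesssim\e t^{-p}.
\end{equation}
\end{theorem}

The second result concerns the fNLS equation.

\begin{theorem}\label{th2}
Let $j=0$ and
\[
s>\frac12,\qquad N=r>\frac{1-\alpha}2.
\]
Fix $0<a<\gamma<b<r$, with $a>1/2$ if $\alpha<0$. There are $\bar\e,p>0$ such
that, if $\|u_0\|_{H^{r,s}}=\e\le\bar\e$, then \eqref{nls} has a unique global
solution $u\in C(\R;H^r)\cap L^2_{\rm loc}(\R;L^\infty)$. It satisfies
\eqref{bounds}, and \eqref{scat} holds for some $W$ with $\|W\|_Z\lesssim\e$.
\end{theorem}

At the limiting exponents of Theorem \ref{th2}, the norm
$\||x|^{1/2}|D|^\gamma u_0\|_{L^2}$ is invariant under \eqref{scaling}. The next
statement says in what sense both theorems are sharp.

\begin{proposition}\label{sharp}
Let $N'\ge r'\ge0$, $s'>0$, $E=H^{N'}\cap H^{r',s'}$ and
$r_*=N'-\frac{N'-r'}{2s'}$.

\emph{(i)} Suppose that $s'>1/2$ and $r_*>j+\gamma$. If $j=1$, suppose also that
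$N'>2-\alpha$. Then the theorems apply to small data in $E$, with any
$r\in(j+\gamma,r_*)$ such that $r+j\gamma\le N'$.

\emph{(ii)} Suppose that $s'\le1/2$ or $r_*<j+\gamma$. Then no estimate
$\|\partial_x^ju(t)\|_{L^\infty}\le Ct^{-1/2}\|u_0\|_E$, $t\ge1$, holds for all
Schwartz data in a neighborhood of $0$ in $E$.
\end{proposition}

For example, in the theorem of \cite{SW} for \eqref{kdv}, the exponent $100$ can be
replaced by any $N>2-\alpha$ and by no $N<2-\alpha$. For \eqref{nls}, smallness in
$H^{1,1}$ alone is more than enough.

Long range scattering for the cubic NLS goes back to Ozawa \cite{Oz}. For that
equation, Hayashi and Naumkin \cite{HN98} reached every weight $s>1/2$. They used the
Galilean structure of the Schr\"odinger group, which \eqref{kdv} and \eqref{nls} do
not have. Equation \eqref{nls} was treated by Ionescu and Pusateri \cite{IP} for
$\alpha=-1/2$, and for further values of $\alpha$ in \cite{ZZ,Na,HN20}. For
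\eqref{kdv} with $\alpha<0$, see \cite{SW1} and also \cite{Ha}.

After \cite{SW}, Ifrim and Tataru \cite{IT} gave a low regularity theory for general
dispersion relations. It assumes a smooth dispersion relation, a phase invariant
nonlinearity with bounded symbol, and $xu_0$ in a Sobolev space. Byars \cite{By}
recently proved decay for the modified Benjamin--Ono equation ($\alpha=1$) with data
in $H^{1,1}$. Results for nonlocalized data, such as \cite{IT4}, require a defocusing
sign and give space-time bounds rather than pointwise decay. To our knowledge, all
earlier modified scattering results for \eqref{kdv} and \eqref{nls} use at least one
full power of $x$.

That power usually enters through the scaling vector field. We use finite
differences along the group \eqref{scaling} instead. The difference of $u$ and a
rescaled copy of $u$ solves a linear equation, and its size measures fractional
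weights on $f$. The principle that a Lipschitz flow with a symmetry propagates
regularity along that symmetry is classical in other settings; compare \cite{Ta,BC}.
Three further ingredients are needed.
\begin{itemize}
\item A bilinear estimate controls high frequencies of the difference. Its proof is
an interaction Morawetz argument, in the spirit of \cite{PV,IT4}.
\item At low frequencies we use an antiderivative for \eqref{kdv}, as in \cite{HN99}.
For \eqref{nls} with $\alpha>0$ we prove a Leibniz inequality for $U(t)xU(-t)$, by
the integration by parts of the space-time resonance method \cite{GMS}.
\item We derive the asymptotic equation by a variant of wave packet testing
\cite{IT} that needs only H\"older continuity of $\widehat f$. The phase correction
is that of \cite{IP,SW}.
\end{itemize}
The proof is a bootstrap on the decay of $u$. Decay gives slow growth of the norm
\[
\|f\|_Y=\sup_{\lambda}\,(\lambda^{a-\eta}+\lambda^{b+\eta})\lambda^{-1/2}
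\|f\|_{\lambda,\frac12+\eta},\qquad
\|f\|_{\lambda,\sigma}=\|\jp{\lambda x}^\sigma P_\lambda f\|_{L^2},
\]
where $\eta>0$ is small. Slow growth gives a uniform bound in $Z$, and the two bounds
together improve the decay.

\begin{remark}
For the data of \cite{SW}, Proposition \ref{sharp} allows $b=10$ and
$a=(1-\alpha)/4$, which is the $Z$ norm used there. The exception is \eqref{nls} with
$\alpha<0$, where our condition $a>1/2$ gives less information near $\xi=0$. We claim
no $H^{1,1}$ bound on $f$, since our data need not lie in that space.
\end{remark}

\begin{remark}
We do not settle the borderline case $r_*=j+\gamma$. We also do not know whether one
can take $N=r$ in Theorem \ref{th1}.
\end{remark}

\noindent\textbf{Notation and conventions.}
The Fourier transform is unitary, and $\|\cdot\|_p$ is the norm of $L^p$. Constants
may depend on $\alpha,r,s,a,b$ and on auxiliary exponents. The numbers
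$\lambda,\mu,\nu,R$ are dyadic. Fix an even real $\varphi\in C_c^\infty(-2,2)$ equal
to $1$ on $[-1,1]$. Put $P_{\le\lambda}=\varphi(D/\lambda)$,
$P_{>\lambda}=1-P_{\le\lambda}$, $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$,
$g_\lambda=P_\lambda g$ and $g_{\sim\lambda}=\sum_{\lambda/4\le\nu\le4\lambda}g_\nu$.
The kernel of $P_\lambda$ gives the standard bounds
\begin{gather}
\|[V,P_\lambda]\partial_xg\|_2+\|\partial_x[V,P_\lambda]g\|_2
\lesssim\|V_x\|_\infty\|g\|_2,\label{comm}\\
\|g\|_{\lambda,\sigma}\lesssim\lambda^{\min(\sigma,1/2)}\|\jp{x}^\sigma g\|_2
\qquad(\lambda\le1,\ 0<\sigma\ne\tfrac12).\label{lowdata}
\end{gather}
For \eqref{lowdata}, estimate $g$ in $L^1$ on $|x|\le1/\lambda$ and in weighted $L^2$
elsewhere. We use the classical local theory given by the energy method. Data in
$H^\infty$ have a unique $H^\infty$ solution. It exists for a time
$\gtrsim\|u_0\|_{H^2}^{-2}$, during which $\|u\|_{H^3}\lesssim\|u_0\|_{H^3}$.

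Section \ref{s2} proves Theorem \ref{th1}. All but one of its steps are written for
both equations. Section \ref{s3} adds what is needed for Theorem \ref{th2}. The
appendix contains two technical lemmas and the proof of Proposition \ref{sharp}.

\section{Proof of Theorem \ref{th1}}\label{s2}

Decreasing $s$, we may assume that $s<1$ and $b-\frac12<r-s$. Fix $k\ne0$ with
$b-\frac12<k<r-s$. Then $-\frac12<k<r-\frac12$, and so
\begin{equation}\label{k}
|k|<N-j+\alpha/2.
\end{equation}
If $j=1$, then $k>0$.

\subsection{Decay estimates}

Let $\phi\in C^2$ be supported in $\frac14\le|\xi|\le4$. For $t\ge1$,
\begin{equation}\label{SP}
|U(t)\check\phi(x)-\cW_t\phi(x)|\lesssim t^{-1}\jp{x/t}^{-2}\|\phi\|_{C^2}.
\end{equation}
This is the stationary phase formula with one term \cite[Theorem 7.7.5]{Ho} when the
phase has a critical point in $\frac18\le|\xi|\le8$. Otherwise it follows from two
integrations by parts.

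\begin{lemma}\label{decay}
Let $0<\eta\le1/2$ and $c=\frac14\min(1,b-j-\gamma)$. For $t>0$,
\begin{gather}
\|(|\xi|^{a-\eta}+|\xi|^{b+\eta})\widehat g\|_\infty
+\|\widehat g\|_{C^{\eta/2}(1/4\le|\xi|\le4)}\lesssim\|g\|_Y,\label{d1}\\
\sum_\lambda\jp{\lambda}^j\|U(t)g_\lambda-\cW_t\widehat{g_\lambda}\|_\infty
\lesssim t^{-1/2}\jp{t}^{-\eta/8}\|g\|_Y,\label{d2}\\
\sum_\lambda\jp{\lambda}^j\|U(t)g_\lambda\|_\infty\lesssim t^{-1/2}
\min\big\{t^c\|g\|_Y,\ \|\widehat g\|_Z+\jp{t}^{-\eta/8}\|g\|_Y\big\}.\label{d3}
\end{gather}
\end{lemma}

\begin{proof}
Put $y_\lambda=\lambda^{-1/2}\|g\|_{\lambda,1/2+\eta}$. By Cauchy--Schwarz,
$\|\jp{\lambda x}^{\eta/2}g_\lambda\|_1\lesssim y_\lambda$. This gives \eqref{d1}.

Let $\chi$ be a cutoff to $\frac14\le|\xi|\le4$ that equals $1$ on
$\frac12\le|\xi|\le2$, and let $\phi_z=e^{-iz\xi}\chi$. By \eqref{SP} with $z=0$ and
translation, $\|U(t)\check\phi_z\|_\infty\lesssim\jp{t}^{-1/2}$. Using \eqref{SP}
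again, for $t\ge1$,
\[
\|U(t)\check\phi_z-\cW_t\phi_z\|_\infty
\lesssim t^{-1/2}\min(1,t^{-1/2}\jp{z}^2)\le t^{-1/2-\eta/8}\jp{z}^{\eta/2}.
\]
For $t\le1$ the left side is $O(t^{-1/2})$. Integrate against $g_1(z)\,dz$ and
rescale. With $\tau=t\lambda^\beta$ this gives
\begin{align*}
\|U(t)g_\lambda\|_\infty&\lesssim t^{-1/2}\lambda^\gamma\min(1,\tau^{1/2})\,y_\lambda,\\
\|U(t)g_\lambda-\cW_t\widehat{g_\lambda}\|_\infty
&\lesssim t^{-1/2}\lambda^\gamma\jp{\tau}^{-\eta/8}y_\lambda.
\end{align*}
Also $\|\cW_t\widehat{g_\lambda}\|_\infty\lesssim
t^{-1/2}\lambda^\gamma\|\widehat{g_\lambda}\|_\infty$. Now use
$\min(1,\tau^{1/2})\le\tau^c$ and
$\jp{\tau}^{-\eta/8}\lesssim\jp{t}^{-\eta/8}(1+\lambda^{-\eta})$. The sums over
$\lambda$ converge because $a<\gamma$ and $j+\gamma+\beta c<b$.
\end{proof}

In Section \ref{s3} we will also need decay for truncated profiles. Fix a Schwartz
function $\zeta$ with $\zeta(0)=1$ and
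$\operatorname{supp}\widehat\zeta\subset[-\frac14,\frac14]$. For $R\ge1$ put
\[
\zeta_R=\zeta(\cdot/R),\qquad T_Rg=P_{>1/R}(\zeta_Rg),\qquad T_\infty g=g.
\]
We have $P_\lambda T_Rg=0$ for $\lambda<1/R$, and
$P_\lambda T_Rg=P_\lambda T_Rg_{\sim\lambda}$ otherwise. Hence $T_R$ is bounded,
uniformly in $R$, for the norms $\|g\|_Y$ and $\|\widehat g\|_Z$. It is also uniformly
bounded on each $H^n$. Therefore
\[
A(t)=\sup_{1\le R\le\infty}\sum_\lambda\jp{\lambda}^j\|U(t)P_\lambda T_Rf(t)\|_\infty
\]
is bounded by the right side of \eqref{d3} with $g=f(t)$. The sum over $\lambda$ is
controlled by the $H^2$ norm, so $A$ is continuous for $H^\infty$ solutions.

\subsection{The main estimates}

Let $u$ be an $H^\infty$ solution on $[0,T]$ with Schwartz data of size $\e\le1$.
Assume, for some $\e_1\le1$, that
\begin{equation}\label{boot}
A(t)^2\le m(t):=\e_1^2\,t^{-1}\min(1,t)^{2c},\qquad 0<t\le T.
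\end{equation}
In particular $\|u\|_{W^{j,\infty}}^2\lesssim m$, and
$\int_0^Tm\lesssim\e_1^2\log(2+T)$. We write $X\lessapprox X'$ if, for every
$\delta>0$, we have $X\le C_\delta\jp{T}^\delta X'$ once $\e_1$ is small in terms of
$\delta$. Thus $\exp(C\int_0^Tm)\lessapprox1$. Time norms are taken over $[0,T]$.

\begin{proposition}\label{PY}
Assume \eqref{boot}. For every $n>0$,
\begin{equation}\label{energy}
\|u\|_{L^\infty L^2}^2+\sum_{\nu\ge1}\nu^{2n}\|u_\nu\|_{L^\infty L^2}^2
\lesssim_n\jp{T}^{C_n\e_1^2}\|u_0\|_{H^n}^2.
\end{equation}
There is $\eta>0$, depending only on $\alpha,r,s,a,b$, such that
$\sup_{t\le T}\|f(t)\|_Y\lessapprox\e$.
\end{proposition}

Next define
\[
\Theta(t,\xi)=q(\xi)\int_1^t|\widehat f(t',\xi)|^2\frac{dt'}{t'},\qquad
G=e^{-i\Theta}\widehat f.
\]

\begin{proposition}\label{PZ}
Given $\eta\in(0,\frac12]$, there is $p\in(0,\eta/16]$ with the following property.
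If $\|f(t)\|_Y\le\e_2\jp{t}^p$ on $[0,T]$ and $\e_2\le1$, then
\begin{equation}\label{cauchy}
\|G(t_2)-G(t_1)\|_Z\lesssim\e_2t_1^{-p},\qquad1\le t_1\le t_2\le T.
\end{equation}
\end{proposition}

\subsubsection{Reduction to Propositions \ref{PY} and \ref{PZ}}\label{red}
Fix $\eta$, then $p$, and then $\e_1$ corresponding to $\delta=p$. For Schwartz data,
\eqref{boot} holds for small $T$. As long as it holds, Proposition \ref{PY} on $[0,t]$
gives $\|f(t)\|_Y\lesssim\e\jp{t}^p$. Then \eqref{d1} and \eqref{cauchy} give
$\|\widehat f(t)\|_Z\lesssim\e$, and \eqref{d3} gives
\[
A(t)\le C\e\,t^{-1/2}\min(1,t)^c.
\]
If $C\e\le\e_1/2$, this improves \eqref{boot}. By continuity and \eqref{energy} with
$n=2$, the solution is global. Moreover \eqref{boot} holds with $C\e$ in place of
$\e_1$, and \eqref{bounds} follows.

Approximate general data by Schwartz data. The $L^2$ energy estimate for the
difference equation \eqref{lin} below is
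\begin{equation}\label{L2}
\|u(t)-\tilde u(t)\|_2\le\|u(0)-\tilde u(0)\|_2
\exp\Big(C\int_0^t\big(\|u\|_{W^{j,\infty}}^2+\|\tilde u\|_{W^{j,\infty}}^2\big)\Big).
\end{equation}
It is valid in the classes of the theorems (note that $N>1$ when $j=1$), so it gives
uniqueness. It also shows that the approximate solutions converge in $C([0,T];L^2)$
to a solution $u$. The uniform bounds pass to the limit, and \eqref{energy} gives
$u\in C([0,T];H^N)$. The bound in $Y$ makes the convergence of $\widehat f$ locally
uniform for $\xi\ne0$, so \eqref{cauchy} passes to the limit too. Negative times
follow by time reversal.

By \eqref{cauchy}, there is $G_\infty$ with
$\|G(t)-G_\infty\|_Z\lesssim\e t^{-p}$. Since $|q|\lesssim(|\xi|^a+|\xi|^b)^2$,
\[
\Theta(t)-q|G_\infty|^2\log t=q\int_1^t\big(|G|^2-|G_\infty|^2\big)\frac{dt'}{t'}
=\Theta_\infty+O(\e^2t^{-p})
\]
uniformly in $\xi$, for a real function $\Theta_\infty$. Taking
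$W=e^{i\Theta_\infty}G_\infty$ gives the first half of \eqref{scat}. The second half
follows from \eqref{d2} and $\|\cW_tg\|_\infty\lesssim t^{-1/2}\|g\|_Z$.

\subsubsection{Proof of Proposition \ref{PY} for $j=1$}\label{steps}
Steps 1--3 are valid for both equations when $k>0$.

\medskip\noindent\textbf{Step 1: Sobolev norms.}
Let $\cL_u=\partial_t-i\omega(D)+j\kappa u^2\partial_x$. Split
$u=u_{\rm lo}+u_{\rm hi}$ with $u_{\rm lo}=P_{\le\nu/16}u$. Then $P_\nu$ annihilates
cubic expressions in $u_{\rm lo}$. Hence
\[
\cL_uu_\nu=\begin{cases}
\kappa[u^2,P_\nu]\partial_xu_{\rm hi}
-\kappa P_\nu\big((u^2-u_{\rm lo}^2)\partial_xu_{\rm lo}\big),&j=1,\\
i\kappa P_\nu\big(|u|^2u-|u_{\rm lo}|^2u_{\rm lo}\big),&j=0.\end{cases}
\]
By \eqref{comm}, $\|\cL_uu_\nu\|_2\lesssim m\|P_{>\nu/16}u\|_2$. The same bound holds
for $\frac d{dt}\|u_\nu\|_2$. Integrate in time, multiply by $\nu^n$ and take the
$\ell^2$ norm over $\nu\ge1$. Conservation of mass and Gronwall's inequality give
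\eqref{energy}. With $\|w\|_{S_u}=\|w\|_{L^\infty L^2}+\|\cL_uw\|_{L^1L^2}$, we also
obtain
\begin{equation}\label{Su}
\|u_\nu\|_{S_u}\lessapprox\e\jp{\nu}^{-N}.
\end{equation}

\medskip\noindent\textbf{Step 2: differences.}
For $0<h\le1/4$ put
\[
D_hg(x)=g(e^{-h}x),\qquad t_h=e^{-\beta h}t\in[t/2,t],\qquad
\tilde u(t)=e^{-(\beta-j)h/2}D_hu(t_h).
\]
By \eqref{scaling}, $\tilde u$ is a solution on $[0,T]$. It satisfies
$\|\tilde u\|_{W^{j,\infty}}^2\lesssim m$, so Step 1 applies to it. The difference
$v=u-\tilde u$ solves
\begin{equation}\label{lin}
\partial_tv=i\omega(D)v+\mathcal Bv,\qquad
\mathcal Bv=\begin{cases}-\frac\kappa3\partial_x(Vv),&j=1,\\
i\kappa\big((|u|^2+|\tilde u|^2)v+u\tilde u\bar v\big),&j=0,\end{cases}
\end{equation}
where $V=u^2+u\tilde u+\tilde u^2$. Every $H^\infty$ solution of \eqref{lin} satisfies
$|\frac d{dt}\|v\|_2|\lesssim m\|v\|_2$. Hence $\|v(t)\|_2\lessapprox\|v(t')\|_2$ for
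$t,t'\in[0,T]$.

\begin{lemma}\label{diff}
Let $0<n<N-j+\alpha/2$. If $j=1$, let $v=u-\tilde u$. If $j=0$, let $v$ be any
$H^\infty$ solution of \eqref{lin}. Then $\|v(t)\|_{H^n}\lessapprox\|v(t')\|_{H^n}$
for all $t,t'\in[0,T]$, uniformly in $h$.
\end{lemma}

\begin{proof}
If $j=1$, then
\[
\cL_uv=-\kappa(u+\tilde u)\tilde u_xv,\qquad
\cL_{\tilde u}v=-\kappa(u+\tilde u)u_xv.
\]
If $j=0$, both left sides equal $\mathcal Bv$. Together with \eqref{comm}, this gives
\begin{equation}\label{Sv}
\|v_\mu\|_{S_u}+\|v_\mu\|_{S_{\tilde u}}\lessapprox\|v(t')\|_2\quad\text{for all }\mu.
\end{equation}

Let $\lambda\ge1$, $v^\flat=P_{\le\lambda/512}v$ and $v^\sharp=v-v^\flat$. Then
\begin{equation}\label{vl}
\Big|\frac d{dt}\|v_\lambda\|_2\Big|\lesssim
m\|v^\sharp\|_2+\|P_\lambda\mathcal Bv^\flat\|_2.
\end{equation}
For $j=1$ this uses \eqref{comm} and
$P_\lambda\partial_x(Vv^\sharp)=\partial_x(Vv_\lambda)+\partial_x[P_\lambda,V]v^\sharp$.
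The term $P_\lambda\mathcal Bv^\flat$ vanishes if $u,\tilde u$ are both replaced by
their projections $P_{\le\lambda/16}$. Therefore
\[
\|P_\lambda\mathcal Bv^\flat\|_2\lesssim\lambda^jm^{1/2}\sum_{\nu>\lambda/16}
\big(\|u_\nu v^\flat\|_2+\|\tilde u_\nu v^\flat\|_2\big).
\]
We claim that
\[
\|u_\nu v^\flat\|_{L^2L^2}\lessapprox\nu^{-N-\alpha/2}\log(2+\nu)\,\|v(t')\|_2.
\]
By Bernstein's inequality, the frequencies $\mu\lesssim(\nu\jp{T})^{-1}$ of $v^\flat$
contribute at most $C\nu^{-1/2}\|u_\nu\|_{L^\infty L^2}\|v\|_{L^\infty L^2}$. There
remain $O(\log(2+\nu\jp{T}))$ dyadic frequencies $\mu\le\nu/32$. To each of them we
apply the bilinear estimate of Lemma \ref{bil}, with \eqref{Su} and \eqref{Sv}. This
proves the claim, and the same bound holds for $\tilde u$.

By Cauchy--Schwarz in time,
\[
\lambda^n\|P_\lambda\mathcal Bv^\flat\|_{L^1L^2}\lessapprox
\lambda^{n+j-N-\alpha/2}\log(2+\lambda)\,\|v(t')\|_2.
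\]
This is square summable over $\lambda\ge1$. Since $n>0$, we also have
$\sum_{\lambda\ge1}\lambda^{2n}\|v^\sharp\|_2^2\lesssim\|v\|_{H^n}^2$. Integrate
\eqref{vl}, sum in $\lambda$, and apply Gronwall's inequality.
\end{proof}

\noindent\textbf{Step 3: from differences to weights.}
By hypothesis and \eqref{lowdata}, $\|u_0\|_{\lambda,s}\lesssim\e\lambda^{1/2}$ for
$\lambda\le1$ and $\|u_0\|_{\lambda,s}\lesssim\e\lambda^{s-r}$ for $\lambda\ge1$.
Lemma \ref{dil} then gives
\begin{equation}\label{v0}
\|v_\lambda(0)\|_2\lesssim\e h^s\begin{cases}\lambda^{1/2},&\lambda\le1,\\
\lambda^{s-r},&\lambda\ge1.\end{cases}
\end{equation}
Since $k<r-s$, Lemma \ref{diff} and \eqref{k} yield
\begin{equation}\label{vk}
\|v(t)\|_{H^k}\lessapprox\|v(0)\|_{H^k}\lesssim\e h^s.
\end{equation}
By homogeneity of $\omega$, we have $U(-t)D_h=D_hU(-t_h)$. Hence
\begin{equation}\label{ident}
(1-D_h)f(t)=U(-t)v(t)+\big(e^{-(\beta-j)h/2}-1\big)D_hf(t_h)+D_h\big(f(t_h)-f(t)\big).
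\end{equation}
We have $\||u|^2u\|_{H^N}\lesssim m\|u\|_{H^N}$ and $\int_{t_h}^tm\le\beta h$. So the
equation for $f$ and \eqref{energy} give
\begin{equation}\label{time}
\|P_\lambda(f(t_h)-f(t))\|_2\lessapprox\e\jp{\lambda}^{-N}\min(1,h\lambda^j)
\lesssim\e h^s\jp{\lambda}^{s-N}.
\end{equation}
As $k<N-s$, it follows that
$\|P_\lambda(1-D_h)f(t)\|_2\lessapprox\e h^s\jp{\lambda}^{-k}$. By Lemma \ref{dil},
for each $\sigma\in(0,s)$,
\begin{equation}\label{high}
\|f(t)\|_{\lambda,\sigma}\lessapprox\e\jp{\lambda}^{-k}\qquad\text{for all }\lambda.
\end{equation}
This bounds the part $\lambda\ge1$ of the $Y$ norm whenever
$\eta<\min(s-\frac12,\,k+\frac12-b)$.

\medskip\noindent\textbf{Step 4: low frequencies for $j=1$.}
Let $\mu\le1$. Split $v$ into the solutions of \eqref{lin} with data $P_{\le\mu}v(0)$
and $P_{>\mu}v(0)$. The second one is $\partial_xw$, where
\[
\partial_tw=i\omega(D)w-\tfrac\kappa3V\partial_xw,\qquad
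w(0)=\partial_x^{-1}P_{>\mu}v(0).
\]
This equation obeys the same $L^2$ estimate as \eqref{lin}. By \eqref{v0},
\[
\|v_\mu(t)\|_2\lessapprox\|P_{\le\mu}v(0)\|_2+\mu\|w(0)\|_2\lesssim\e h^s\mu^{1/2}.
\]
The same argument with $\tilde u=0$ gives $\|f_\mu(t)\|_2\lessapprox\e\mu^{1/2}$. The
first bound in \eqref{time} is at most $\e h\mu$. So \eqref{ident} and Lemma \ref{dil}
give $\|f(t)\|_{\mu,\sigma}\lessapprox\e\mu^{1/2}$. Requiring also $\eta\le a$
completes the proof for $j=1$.\qed

\subsubsection{Proof of Proposition \ref{PZ}}
By dyadic summation we may assume that $t_2\le2t_1$.

\medskip\noindent\textbf{Step 1: unit frequencies.}
Let $1\le|\xi_0|\le2$ and $B=\sup_{[t_1,t_2]}\|f\|_Y$. In this step $\kappa$ is any
real number. We show that
\begin{equation}\label{unit}
|G(t_2,\xi_0)-G(t_1,\xi_0)|\lesssim(B+|\kappa|B^3)\,t_1^{-\eta/16}.
\end{equation}
Take $0\le\chi\in C_c^\infty(-\frac12,\frac12)$ with integral $1$, and set
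\begin{gather*}
\ell=t_1^{-1/8},\qquad\chi_\ell(\xi)=\ell^{-1}\chi\big((\xi-\xi_0)/\ell\big),\qquad
\phi=(-\xi/3)^j\chi_\ell,\\
\Gamma(t)=\int\widehat f(t)\chi_\ell\,d\xi,\qquad g_0(t)=\widehat f(t,\xi_0).
\end{gather*}
By \eqref{d1}, $\widehat f-g_0=O(Bt^{-\eta/16})$ on the support of $\phi$. So also
$\Gamma-g_0=O(Bt^{-\eta/16})$. For both equations, Plancherel's theorem gives
\[
\Gamma'=i\kappa\int|u|^2u\ \overline{U(t)\check\phi}\,dx.
\]
By \eqref{SP}, $\|U(t)\check\phi-\cW_t\phi\|_1\lesssim\ell^{-3}$. By \eqref{d3},
$\|u\|_\infty\lesssim Bt^{-1/2}$. We may therefore replace $U(t)\check\phi$ by
$\cW_t\phi$, with an error $O(|\kappa|B^3t^{-9/8})$.

Now substitute $x=-t\omega'(\xi)$ with $\xi\in\operatorname{supp}\phi$. At such a
point, \eqref{d2} gives
\[
u(t,x)=|t\omega''(\xi)|^{-1/2}\big(F+O(Bt^{-\eta/16})\big),\qquad
F=e^{i\vartheta}g_0+je^{-i\vartheta}\overline{g_0}.
\]
The second term of $F$ comes from the stationary point $-\xi$, which is present only
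when $j=1$. Hence
\[
\Gamma'=\frac{i\kappa}t\int|F|^2Fe^{-i\vartheta}\frac{\phi}{|\omega''|}\,d\xi
+O(|\kappa|B^3t^{-1-\eta/16}).
\]
The function $|F|^2Fe^{-i\vartheta}$ is the sum of $3^j|g_0|^2g_0$ and, if $j=1$,
multiples of $e^{2i\vartheta}$, $e^{-2i\vartheta}$, $e^{-4i\vartheta}$ with
coefficients independent of $\xi$. Since $|\partial_\xi\vartheta|\sim t$, one
integration by parts bounds the integrals of the latter terms by $CB^3/(t\ell)$. Also
$3^j\kappa\int\phi/|\omega''|=q(\xi_0)+O(|\kappa|\ell)$. We conclude that
\[
\Gamma'=i\,\partial_t\Theta(t,\xi_0)\,\Gamma+O(|\kappa|B^3t^{-1-\eta/16}).
\]
Integrating $(e^{-i\Theta}\Gamma)'$ proves \eqref{unit}.

\medskip\noindent\textbf{Step 2: all frequencies.}
Let $\lambda\le|\xi|\le2\lambda$, $\Lambda=\max(\lambda,\lambda^{-1})$ and
\[
\Delta=(|\xi|^a+|\xi|^b)\,|G(t_2,\xi)-G(t_1,\xi)|.
\]
We claim that, for some $C_0$ independent of $p\le1$,
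\begin{equation}\label{two}
\Delta\lesssim\e_2\Lambda^{-\eta}t_1^p,\qquad
\Delta\lesssim\e_2\Lambda^{C_0}t_1^{3p-\eta/16}.
\end{equation}
The first bound is \eqref{d1}. If $\lambda^\beta t_1<1$, then $t_1\le\Lambda^2$, and
the first bound implies the second. Otherwise apply \eqref{unit} to
$\lambda^{-\beta/2}u(\lambda^{-\beta}t,\lambda^{-1}x)$ on
$[\lambda^\beta t_1,\lambda^\beta t_2]$. This function solves the equation with
$\kappa\lambda^j$ in place of $\kappa$. The increments of $\Theta$ are unchanged, and
all norms change by at most a fixed power of $\Lambda$. This proves \eqref{two}.

Take the geometric mean of the two bounds, with weight $\theta=\eta/(C_0+\eta)$ on the
second. It gives $\Delta\lesssim\e_2t_1^{3p-\theta\eta/16}$. Choose
$p=\theta\eta/64$.\qed

\medskip This completes the proof of Theorem \ref{th1}.

\section{Proof of Theorem \ref{th2}}\label{s3}

Let $j=0$. Lemma \ref{decay}, Proposition \ref{PZ} and Section \ref{red} apply as they
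stand. It remains to prove the $Y$ bound of Proposition \ref{PY}.

\subsection{High frequencies}
Step 3 of Section \ref{steps} used $k>0$ only to obtain \eqref{vk}. Suppose that $k<0$.
Equation \eqref{lin} has the form $\partial_tv=iHv$, where $H$ is symmetric for the
real inner product $\operatorname{Re}\int v\bar w$. Hence
$\operatorname{Im}\int v\bar w$ is conserved for any two solutions $v,w$. By \eqref{k}
and Lemma \ref{diff}, $\|w(0)\|_{H^{-k}}\lessapprox\|w(t)\|_{H^{-k}}$. Since
$w(t)\in H^\infty$ is arbitrary, \eqref{vk} follows by duality. Thus \eqref{high}
holds in all cases.

If $\alpha<0$, then $a>1/2$. Taking $\eta\le a-1/2$, we see that \eqref{high} also
bounds the part $\lambda\le1$ of the $Y$ norm. This proves Theorem \ref{th2} for
$\alpha<0$.

\subsection{The main estimates at low frequencies}
From now on $0<\alpha<1$. Let $J=U(t)xU(-t)$, and put
\[
A_0(w)=\sum_\lambda\|w_\lambda\|_\infty,\qquad X(w)=\|Jw\|_2+\||D|^{-1}w\|_2.
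\]

\begin{lemma}\label{leib}
Let $w\in H^\infty$, with $\widehat w=0$ near the origin and $X(w)<\infty$. Then,
uniformly in $t$,
\[
\|J(|w|^2w)\|_2\lesssim A_0(w)^2X(w).
\]
\end{lemma}

\begin{proof}
Let $\vec\xi=(\xi_1,\xi_2,\xi_3)$ be the input frequencies and
$\xi=\xi_1-\xi_2+\xi_3$ the output frequency. Write
$1=\sum_\lambda\sum_\chi\chi(\vec\xi/\lambda)$ on $\R^3\setminus\{0\}$. Here $\chi$
runs over finitely many smooth functions, each supported in a subset of
$\{\frac12\le|\vec\xi|\le2\}$ of diameter at most $10^{-3}$. Let $N_{\lambda,\chi}$ be
the part of $|w|^2w$ with symbol $\chi(\vec\xi/\lambda)$.

Call the index $i$ \emph{large} if $|\xi_i|\ge1/64$ on $\operatorname{supp}\chi$. At
least one index is large. In $N_{\lambda,\chi}$ we may replace the $i$-th input by
$w^i$, where $w^i=w^{(\lambda)}:=(P_{\le2\lambda}-P_{\le\lambda/128})w$ if $i$ is
large, and $w^i=P_{\le2\lambda}w$ otherwise. We claim that
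\begin{equation}\label{piece}
\|JN_{\lambda,\chi}\|_2\lesssim\sum_{i=1}^3X(w^i)\prod_{l\ne i}\|w^l\|_\infty.
\end{equation}
Since $t$ is arbitrary, we may scale to $\lambda=1$. With $g_i=\mathcal FU(-t)w^i$, the
function $\mathcal FU(-t)N_{1,\chi}$ is a constant times
\[
\int e^{it\Phi}\chi\,g_1(\xi_1)\overline{g_2(\xi_2)}g_3(\xi_3)\,d\xi_1d\xi_3,\qquad
\Phi=\omega(\xi_1)-\omega(\xi_2)+\omega(\xi_3)-\omega(\xi).
\]
We must bound its $\xi$ derivative in $L^2$. In the variables $(\xi,\xi_1,\xi_3)$,
\[
\partial_\xi\Phi=\omega'(\xi_2)-\omega'(\xi),\qquad
\partial_i\Phi=\omega'(\xi_i)-\omega'(\xi_2)\quad(i=1,3).
\]
We will write $\chi\partial_\xi\Phi=n_1\partial_1\Phi+n_3\partial_3\Phi$. Let
$\mathcal A=\mathcal FL^1(\R^3)$ be the Wiener algebra.

\smallskip\noindent\textbf{Case 1:} $\operatorname{supp}\chi$ meets both
$\{\xi_1=\xi_2\}$ and $\{\xi_3=\xi_2\}$. Then all four frequencies are close together
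and away from $0$. There the difference quotient $[\cdot,\cdot]$ of $\omega'$ is smooth
and nonzero. Since $\xi-\xi_2=(\xi_1-\xi_2)+(\xi_3-\xi_2)$, we can take the smooth
symbols $n_i=-\chi\,[\xi,\xi_2]/[\xi_i,\xi_2]$.

\smallskip\noindent\textbf{Case 2:} otherwise. By symmetry, assume that $\xi_1\ne\xi_2$
on $\operatorname{supp}\chi$. As $\alpha>0$, the function $\omega'$ is continuous and
strictly monotone, so $\partial_1\Phi\ne0$ there. Take
$n_1=\chi\,\partial_\xi\Phi/\partial_1\Phi$ and $n_3=0$. The piece of $\omega'$ at
frequency $\nu$ has norm $O(\nu^\alpha)$ in $\mathcal FL^1(\R)$. Hence $\omega'(\xi)$
and $\omega'(\xi_i)$ belong locally to $\mathcal A$. By Wiener's lemma, a function that
is locally in $\mathcal A$ and has no zero on a compact set has a reciprocal in
$\mathcal A$ near that set. Therefore
\[
n_1\in\mathcal A,\qquad
\partial_1n_1\in\mathcal A+\omega''(\xi_1)\mathcal A+\omega''(\xi_2)\mathcal A.
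\]

\smallskip
In both cases we use
$it\chi\,\partial_\xi\Phi\,e^{it\Phi}=(n_1\partial_1+n_3\partial_3)e^{it\Phi}$ and
integrate by parts. This writes $JN_{1,\chi}$ as a finite sum of trilinear terms with
symbols in $\mathcal A$ that do not depend on $t$. In each term, at most one input
$w^i$ is replaced by $Jw^i$ or by $\omega''(D)w^i$. Such terms are integrable
superpositions of products of translates, so H\"older's inequality applies. Since $w^i$
has bounded frequencies, $\|w^i\|_2+\|\omega''(D)w^i\|_2\lesssim X(w^i)$. This proves
\eqref{piece}.

It remains to sum over $\lambda$. Put $A_\lambda=\|w^{(\lambda)}\|_\infty$ and
$X_\lambda=X(w^{(\lambda)})$. The symbol of $[x,P_{\le\lambda}]$ is $O(|\xi|^{-1})$ and
is supported where $|\xi|\sim\lambda$. Hence
\[
X(P_{\le\lambda}w)\lesssim X(w),\qquad\sum_\lambda X_\lambda^2\lesssim X(w)^2,\qquad
\sum_\lambda A_\lambda\lesssim A_0(w).
\]
If at least two indices are large, \eqref{piece} is $O(A_\lambda A_0(w)X(w))$, which
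is summable. If only one is large, it is $O(A_\lambda A_0(w)X(w)+A_0(w)^2X_\lambda)$,
which is square summable. In that case $|\xi|\sim\lambda$, so the functions
$JN_{\lambda,\chi}$ are almost orthogonal.
\end{proof}

\begin{proposition}\label{frac}
Assume \eqref{boot}. For each $\theta\in(0,\frac12)$,
$\sup_{t\le T}\|\jp{x}^\theta f(t)\|_2\lessapprox\e$.
\end{proposition}

\begin{proof}
Fix $R_0<\infty$ and define a norm, finite on $L^2$, by
\[
M(g)=\|g\|_2+\max_{1\le R\le R_0}R^\theta\|g\|_{L^2(|x|>R)}.
\]
Let $1\le R\le R_0$. Summing over dyadic shells in $|x|\le R$ and using $\theta<1/2$,
we find
\[
\|(1-\zeta_R)f\|_2+R^{-1}\|x\zeta_Rf\|_2+R^{-1/2}\|\zeta_Rf\|_1\lesssim R^{-\theta}M(f).
\]
The last term controls $\|\widehat{\zeta_Rf}\|_\infty$. By Plancherel's theorem,
$w=U(t)T_Rf$ therefore satisfies
\[
\|u-w\|_2+R^{-1}X(w)\lesssim R^{-\theta}M(f).
\]
Also $A_0(w)^2\le m$ by \eqref{boot}. Lemma \ref{leib} gives
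\begin{align*}
\|U(-t)(|u|^2u)\|_{L^2(|x|>R)}&\le\||u|^2u-|w|^2w\|_2+R^{-1}\|J(|w|^2w)\|_2\\
&\lesssim mR^{-\theta}M(f).
\end{align*}
Thus $M(\partial_tf)\lesssim mM(f)$. Gronwall's inequality gives
$M(f(t))\lessapprox\e$, uniformly in $R_0$. This proves the claim for every exponent
below $\theta$, and $\theta<1/2$ was arbitrary.
\end{proof}

Now let $\lambda\le1$ and fix $\sigma_1\in(\frac12,s)$. By \eqref{lowdata} and
Proposition \ref{frac}, $\|f\|_{\lambda,\theta}\lessapprox\e\lambda^\theta$. By
\eqref{high}, $\|f\|_{\lambda,\sigma_1}\lessapprox\e$. H\"older's inequality gives
\[
\lambda^{a-1/2}\|f\|_{\lambda,\sigma}\lessapprox\e\lambda^{(1-a)\theta+a-1/2},\qquad
\sigma=(1-a)\theta+a\sigma_1.
\]
For $\theta$ close to $1/2$ we have $\sigma>1/2$, and the exponent of $\lambda$ on the
right is positive. This bounds the part $\lambda\le1$ of the $Y$ norm for small $\eta$.
Proposition \ref{PY} and Theorem \ref{th2} follow.\qed

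\section{Appendix}

\begin{lemma}\label{dil}
Let $0<\sigma<s<1$ and
$[g]_\lambda=\sup_{0<h\le1/4}h^{-s}\|P_\lambda(1-D_h)g\|_2$. Then
\[
[g]_\lambda\lesssim\sum_{\lambda/4\le\nu\le4\lambda}\|g\|_{\nu,s},\qquad
\|g\|_{\lambda,\sigma}\lesssim\|g_{\sim\lambda}\|_2+[g]_\lambda.
\]
\end{lemma}

\begin{proof}
Scale to $\lambda=1$. We may replace $g$ by $g_{\sim1}$. Put
$F(y)=e^y\widehat g(\pm e^y)$. Then $D_h$ acts on $F$ as translation by $h$, and $P_1$
acts as multiplication by some $\psi\in C_c^\infty(\R)$. On the compact sets involved,
the Sobolev norms of $F$ and $\widehat g$ are equivalent. Let
$\delta_hF=F(\cdot+h)-F$. The first bound is $\|\delta_hF\|_2\lesssim h^s\|F\|_{H^s}$.
The second follows from
\[
\|\psi F\|_{H^\sigma}^2\lesssim\|F\|_2^2
+\int_0^{1/4}\|\delta_h(\psi F)\|_2^2\,\frac{dh}{h^{1+2\sigma}}
\]
and $\|\delta_h(\psi F)\|_2\le\|\psi\,\delta_hF\|_2+Ch\|F\|_2$.
\end{proof}

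\begin{lemma}\label{bil}
Let $V\in C([0,T];H^\infty)$ be real, with $V=0$ if $j=0$. Put
$\cL=\partial_t-i\omega(D)+V\partial_x$ and
$\|w\|_S=\|w\|_{L^\infty L^2}+\|\cL w\|_{L^1L^2}$. Let $w,v\in C^1([0,T];L^2)$ have
Fourier supports in $\{\nu/2\le|\xi|\le2\nu\}$ and $\{\mu/2\le|\xi|\le2\mu\}$
respectively, with $32\mu\le\nu$. Then
\[
\|wv\|_{L^2L^2}^2\lesssim\nu^{-\alpha}\big(1+\|V_x\|_{L^1L^\infty}\big)\|w\|_S^2\|v\|_S^2.
\]
\end{lemma}

\begin{proof}
If $j=0$, we may assume that each of $w,v$ has frequencies of one sign. Let
$M=\max(\nu^\alpha,\mu^\alpha)$ and $L=K/\mu$, where $K$ is a large constant. Put
\[
\rho(z)=\arctan(z/L),\qquad\phi(z)=L^{-1/2}\jp{z/L}^{-1},
\]
so that $\rho'=\phi^2$. With $d=|z-z'|/L$ we have
\begin{equation}\label{phi}
|\phi(z)-\phi(z')|\le d\,\phi(z'),\quad
\rho(z)-\rho(z')=(z-z')\phi(z)\phi(z')\big(1+O(d+d^2)\big).
\end{equation}
The second relation follows from the first by integrating $\phi^2$. Below, $\rho$ and
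$\phi$ are evaluated at $x-y$.

Let $\omega_\nu=\omega\,\chi(\cdot/\nu)$, where $\chi\in C_c^\infty(\R\setminus\{0\})$
is real and equals $1$ on $\frac14\le|\xi|\le4$. Put $\Psi=w(t,x)v(t,y)$ and
$\Omega=\omega_\nu(D_x)+\omega_\mu(D_y)$. In $L^2(\R^2)$,
\begin{multline}\label{mor}
\frac d{dt}\jp{\rho\Psi,\Psi}=\jp{i[\rho,\Omega]\Psi,\Psi}
+2\operatorname{Re}\jp{\rho\,(\cL w\otimes v+w\otimes\cL v),\Psi}\\
+\iint\Big(\big(V(x)-V(y)\big)\rho'+\big(V_x(x)+V_x(y)\big)\rho\Big)|\Psi|^2\,dx\,dy.
\end{multline}
The last term is $O(\|V_x\|_\infty\|\Psi\|_2^2)$, because $\rho$ and $z\rho'$ are
bounded.

The kernel of $\omega_\nu(D)$ is $K_\nu(z)=\nu^{1+\beta}K_1(\nu z)$ with $K_1$ Schwartz,
and $zK_\nu(z)$ is the kernel of $i\omega_\nu'(D)$. So \eqref{phi} and Schur's test give
\[
i[\rho,\Omega]=\phi\,(\Xi+\mathcal E)\,\phi,\qquad
\Xi=\omega_\mu'(D_y)-\omega_\nu'(D_x),\qquad\|\mathcal E\|_{L^2\to L^2}\lesssim M/K.
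\]
Let $Q=\chi_1(D_x/\nu)\chi_2(D_y/\mu)$ satisfy $Q\Psi=\Psi$. We take the $\chi_i$ smooth
and supported in $\frac14\le|\xi|\le4$, and in a half line if $j=0$. The symbol of $\Xi$
is $O(M)$ everywhere. On the support of the symbol of $Q$, it has a fixed sign and size
$\gtrsim M$. By \eqref{phi},
\[
\|(1-Q)\phi\Psi\|_2=\|[\phi,Q]\Psi\|_2\lesssim K^{-1}\|\phi\Psi\|_2.
\]
For large $K$, Plancherel's theorem now gives
$\pm\jp{i[\rho,\Omega]\Psi,\Psi}\gtrsim M\|\phi\Psi\|_2^2$, with a sign independent of
$t$. Integrating \eqref{mor}, we obtain
\[
M\int_0^T\|\phi\Psi\|_2^2\,dt\lesssim\big(1+\|V_x\|_{L^1L^\infty}\big)\|w\|_S^2\|v\|_S^2.
\]
Finally, $|v(x)|^2\lesssim\int\phi(x-y)^2|v(y)|^2\,dy$, since $v$ has frequencies at
most $2\mu$. Hence $\|wv\|_2\lesssim\|\phi\Psi\|_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
(i) For $\lambda\ge1$ and $\frac12<s<s'$, H\"older's inequality gives
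\[
\|\jp{x}^sP_\lambda u_0\|_2\lesssim\lambda^{-N'+(N'-r')s/s'}\|u_0\|_E.
\]
The exponent tends to $-r_*$ as $s\to1/2$. So for each $r<r_*$ there is $s>1/2$ with
$E\subset H^{r,s}$. The condition $r+j\gamma\le N'$ gives $E\subset H^N$. Admissible
values of $r$ exist because $r_*\le N'$ and $1+2\gamma=2-\alpha$.

(ii) Suppose that the estimate holds. Let $\widehat g\in C_c^\infty(\R\setminus\{0\})$ be
real and even, and let $u^\e$ be the solution with data $\e g$. For fixed $t$, the local
theory gives $\e^{-1}u^\e(t)\to U(t)g$ in $H^2$ as $\e\to0$. Hence
$t^{1/2}\|\partial_x^jU(t)g\|_\infty\le C\|g\|_E$. Evaluate at $x=-t\omega'(\xi)$, apply
\eqref{d2} to $\partial_x^jg$, and take the upper limit as $t\to\infty$. Since
$\vartheta$ is a nonconstant affine function of $t$, we obtain
\begin{equation}\label{nec}
\sup_\xi|\xi|^{j+\gamma}|\widehat g(\xi)|\lesssim\|g\|_E.
\end{equation}
If $s'\le1/2$, this fails for $\widehat g$ supported in $1<|\xi|<2$, because $H^{1/2}$
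does not embed locally in $L^\infty$. If $r_*<j+\gamma$, take
$\widehat g(\xi)=\varphi(L(|\xi|-\lambda))$ with $L=\lambda^{(N'-r')/s'}$. Then
\[
\|g\|_E\lesssim L^{-1/2}\big(\lambda^{N'}+\lambda^{r'}L^{s'}\big)=2\lambda^{r_*},
\]
and \eqref{nec} fails as $\lambda\to\infty$.
\end{proof}

\end{document}
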